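\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Mo}{\mathcal L_{2,n-2\alpha}}

\title[$Q$ spaces and the Navier--Stokes system]{A Short Treatment of $Q$ Spaces\\ with Application to the Navier--Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$Q_\alpha(\rn)$, quadratic Morrey space, Poisson kernel, incompressible Navier--Stokes system}

\begin{document}

\begin{abstract}
For $\alpha\in(0,1)$, Xiao identified $Q_\alpha(\rn)$ with the Riesz potentials of a quadratic Morrey space, described $\nabla\cdot(Q_\alpha)^n$ by the heat semigroup, and solved the Navier--Stokes system for small data in the latter space. Short proofs of these results are given. The two identifications follow from a cut-off and Plancherel's formula. The bilinear estimate follows from the size of the Oseen kernel, the semigroup law of the Poisson kernel and Minkowski's inequality.
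\end{abstract}

\maketitle

\section{Introduction and Summary}

Let $n\ge2$. By $I$ we always mean an axis-parallel cube in $\rn$; its side is $\ell(I)$, its concentric dilates are $\lambda I$, and the mean of $f$ over it is $f_I$. The John--Nirenberg space $BMO$ \cite{JN} and the quadratic Morrey space $\Mo$ \cite{Ca,Pe} are given by the seminorms
\[
\|f\|_{BMO}^2=\sup_I\ell(I)^{-n}\int_I|f-f_I|^2,\qquad
\|f\|_{\Mo}^2=\sup_I\ell(I)^{2\alpha-n}\int_I|f-f_I|^2 .
\]
Ess\'en, Janson, Peng and Xiao \cite{EsJPX} replaced the oscillation by a fractional energy.

\begin{definition}
For $\alpha\in(0,1)$ and $A\subset\rn$ put
\[
E(f;A)=\int_A\int_A\frac{|f(x)-f(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy,\qquad E(f)=E(f;\rn).
\]
The spaces $\dot L^2_\alpha$ and $Q_\alpha$ consist of the measurable functions for which, respectively,
\[
\|f\|_{\dot L^2_\alpha}^2=E(f)<\infty,\qquad \|f\|_{Q_\alpha}^2=\sup_I\ell(I)^{2\alpha-n}E(f;I)<\infty .
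\]
\end{definition}

All four spaces are taken modulo constants. We use $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and $\Lambda^s=(-\Delta)^{s/2}$ is the multiplier $(2\pi|\xi|)^s$. The kernel of $e^{t\Delta}$ is $G_t$. Constants implied by $\lesssim$ and $\approx$ depend only on $n$ and $\alpha$. For a function $g$ of time and space, set
\[
C_r(g)=\sup_{x\in\rn}\left(r^{2\alpha-n}\int_0^{r^2}\int_{|y-x|<r}|g(t,y)|^2\,dy\,\frac{dt}{t^\alpha}\right)^{1/2}.
\]
The first of the two theorems of Xiao's paper \cite{X1} is the following.

\begin{theorem}\label{T1}
Let $\alpha\in(0,1)$.

\noindent{\rm(i)} $Q_\alpha=(-\Delta)^{-\alpha/2}\Mo$ with equivalent norms. This space is a proper subspace of $BMO$, and
$\|f\|_{BMO}^2\le\frac12n^{(n+2\alpha)/2}\|f\|_{Q_\alpha}^2$.

\noindent{\rm(ii)} $\dot L^2_\alpha=(-\Delta)^{-\alpha/2}L^2$. Each class has a representative in $L^{2n/(n-2\alpha)}$, and the norm of this imbedding is
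\[
\left(\frac{\pi^\alpha\,\Gamma(\frac n2-\alpha)}{\kappa\,\Gamma(\frac n2+\alpha)}\right)^{1/2}\left(\frac{\Gamma(n)}{\Gamma(\frac n2)}\right)^{\alpha/n},
\qquad\text{where}\quad \kappa=\int_{\rn}\frac{|e^{-2\pi iy_1}-1|^2}{|y|^{n+2\alpha}}\,dy .
\]

\noindent{\rm(iii)} $\nabla\cdot(Q_\alpha)^n=Q^{-1}_{\alpha;\infty}$, the space of tempered distributions $a$ with $\sup_{r>0}C_r(e^{t\Delta}a)<\infty$.
\end{theorem}

Part (i) has antecedents in Strichartz \cite{Str} and Wu--Xie \cite{WuXi}, and (iii) is modelled on Koch and Tataru's description of $BMO^{-1}$ \cite{KoTa}. The proofs in \cite{X1} pass through the Carleson measure characterization of $Q_\alpha$ in \cite{DX}, a similar characterization of $\Mo$, tent space projections, and a lemma on double Riesz transforms. Later treatments use the same machinery \cite{X2,JXY} or Littlewood--Paley theory \cite{YY}. We work directly from the definitions.

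Part (ii) is Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{Lie} in another normalization. Like \cite{X1}, we quote that inequality, and we claim nothing new for this part. The constant printed in the arXiv version of \cite{X1} omits the $i$ in $\kappa$ and the factor $\pi^{\alpha/2}$, although that factor appears in the proof there.

The application concerns the Navier--Stokes system
\begin{equation}\label{NS}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad\nabla\cdot u=0,\qquad u|_{t=0}=a .
\end{equation}
With $\mathbb P=\{\delta_{jk}+\partial_j\partial_k(-\Delta)^{-1}\}$ the Leray projection, $u$ is called a mild solution when
\[
u(t)=e^{t\Delta}a-B(u,u)(t),\qquad B(u,v)(t)=\int_0^te^{(t-s)\Delta}\mathbb P\nabla\cdot(u\otimes v)(s)\,ds .
\]
Global mild solutions were constructed by Kato \cite{Ka} for small data in $L^n$ and by Koch and Tataru \cite{KoTa} for small data in $BMO^{-1}$. Xiao's spaces reduce to those of \cite{KoTa} when $\alpha=0$.

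\begin{definition}
Let $\alpha\in(0,1)$ and $T\in(0,\infty]$.

\noindent{\rm(i)} $Q^{-1}_{\alpha;T}$ consists of the tempered distributions with $\|a\|_{Q^{-1}_{\alpha;T}}=\sup_{0<r<T}C_r(e^{t\Delta}a)<\infty$.

\noindent{\rm(ii)} $\overline{VQ_\alpha^{-1}}$ consists of those for which $\|a\|_{Q^{-1}_{\alpha;T}}\to0$ as $T\to0$.

\noindent{\rm(iii)} $X_{\alpha;T}$ is the Banach space of measurable functions on $(0,T)\times\rn$ with
\[
\|g\|_{X_{\alpha;T}}=N(g)+\sup_{0<r<\sqrt T}C_r(g)<\infty,\qquad N(g)=\sup_{0<t<T}\sqrt t\,\|g(t)\|_{L^\infty}.
\]
\end{definition}

For vector fields we keep the same notation and read $|\cdot|$ as Euclidean length. The second theorem of \cite{X1} is the well-posedness result.

\begin{theorem}\label{T2}
Let $\alpha\in(0,1)$. There is $\delta=\delta(n,\alpha)>0$ for which the following hold for divergence-free data $a$.

\noindent{\rm(i)} If $\|a\|_{Q^{-1}_{\alpha;\infty}}$ is small enough, then \eqref{NS} has exactly one global mild solution with $\|u\|_{X_{\alpha;\infty}}\le\delta$.

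\noindent{\rm(ii)} Each $T\in(0,\infty)$ admits an $\epsilon>0$ such that, if $\|a\|_{Q^{-1}_{\alpha;T}}\le\epsilon$, then \eqref{NS} has exactly one mild solution on $(0,T)\times\rn$ with $\|u\|_{X_{\alpha;T}}\le\delta$. If $a\in\big(\overline{VQ^{-1}_\alpha}\big)^n$, this conclusion holds for all sufficiently small $T$.

\noindent In both cases the solution is a Lipschitz function of the data.
\end{theorem}

The difficulty is to bound $C_r(B(u,v))$. In \cite{X1}, and again in \cite{X2}, this is done by the scheme of \cite{KoTa} and \cite[Chapter 16]{Le1}. There $B$ is cut into three operators, one of which needs weighted maximal regularity and another a quadratic Carleson estimate. Auscher and Frey's alternative for $\alpha=0$ \cite{AF} also uses three operators, together with tent and Hardy spaces. We observe that for $\alpha>0$ no cancellation is needed. If the balls in $C_r$ are replaced by Poisson weights, then $B$ need not be decomposed at all, and the bound reduces to
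\[
\int_0^1\theta^{\frac\alpha2-1}(1-\theta)^{-\frac12}\,d\theta<\infty .
\]

We have not found this argument in the literature, but its ingredients are familiar. Placing one factor in $L^\infty$ and arriving at a Beta integral belongs to Kato's method (see \cite{Ka,Ta}). Positive majorants of the Oseen kernel are used systematically by Lemari\'e-Rieusset \cite{Le2}. The dilation argument in Lemma \ref{bil} is the classical proof of Hardy's inequality \cite[Chapter IX]{HLP}, and a general theory of Duhamel operators on weighted tent spaces can be found in \cite{AHLR}. Lemma \ref{heat} and the $L^\infty$ step of Lemma \ref{bil} adapt \cite{KoTa} and \cite[Chapter 16]{Le1}. The near and far splitting in Section 2 is the standard one for $BMO$ and Morrey spaces \cite{FS,Pe}, and a similar weak limit is taken in \cite{JXY}.

Section 2 proves Theorem \ref{T1}. Section 3 proves Theorem \ref{T2} and needs from Section 2 only Lemmas \ref{weight} and \ref{heat}.

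\section{Proof of Theorem 1.1}

We record three elementary facts about the energy. Plancherel's formula, applied to $f(\cdot+y)-f$, gives
\begin{equation}\label{pl}
E(f)=\kappa\int_{\rn\setminus\{0\}}|\xi|^{2\alpha}|\hat f(\xi)|^2d\xi=\kappa(2\pi)^{-2\alpha}\|\Lambda^\alpha f\|_{L^2}^2 .
\end{equation}
A cube $I$ of side $r$ has diameter $\sqrt n\,r$, so
\begin{equation}\label{po}
\int_I|f-f_I|^2=\frac1{2r^n}\int_I\int_I|f(x)-f(y)|^2dx\,dy\le\tfrac12n^{\frac{n+2\alpha}2}r^{2\alpha}E(f;I).
\end{equation}
Finally, since $\alpha<1$,
\begin{equation}\label{lip}
E(f_1+f_2;I)\lesssim E(f_1)+r^{n-2\alpha}\qquad\text{if } |\nabla f_2|\lesssim r^{-1}\text{ on }I .
\end{equation}
We shall use \eqref{lip} to put functions into $Q_\alpha$, and the next lemma to go the other way.

\begin{lemma}\label{cut}
Let $\|f\|_{Q_\alpha}\le1$ and $\ell(I)=r$. Then $f=f_{3I}+f_1+f_2$, where $f_1\in L^2$, $f_2=0$ on $2I$, and
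\[
E(f_1)\lesssim r^{n-2\alpha},\qquad\int_{\rn}\frac{|f_2(y)|\,dy}{|x-y|^{n+\beta}}\lesssim r^{-\beta}\quad\text{for }x\in I,\ \beta\in\{\alpha,1\}.
\]
\end{lemma}

\begin{proof}
Choose $0\le\chi\le1$ equal to $1$ on $2I$ and to $0$ off $3I$, with $|\nabla\chi|\lesssim1/r$. Put $h=f-f_{3I}$, $f_1=\chi h$ and $f_2=(1-\chi)h$. By symmetry it suffices to estimate the part of $E(f_1)$ where $x\in3I$. We have
\[
f_1(x)-f_1(y)=\chi(y)\big(f(x)-f(y)\big)+\big(\chi(x)-\chi(y)\big)h(x),
\]
and $\int\min(1,|z|/r)^2|z|^{-n-2\alpha}dz\approx r^{-2\alpha}$. Hence, by \eqref{po},
\[
E(f_1)\lesssim E(f;3I)+r^{-2\alpha}\int_{3I}|h|^2\lesssim r^{n-2\alpha}.
\]
By \eqref{po} again, the means of $f$ over $2^kI$ and $2^{k+1}I$ differ by $O(1)$, so the mean of $|h|$ over $2^kI$ is $O(k)$ for $k\ge2$. The integral of $f_2$ in the statement is therefore $\lesssim\sum_{k\ge2}k(2^kr)^{-\beta}\lesssim r^{-\beta}$.
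\end{proof}

\begin{proof}[\bf Proof of Theorem 1.1 (i)]
The inequality with its constant is \eqref{po}. The bounded function $f=\sin x_1$ has $E(f;I)\gtrsim\ell(I)^n$ for large cubes, so it lies in $BMO\setminus Q_\alpha$.

Let $\|f\|_{Q_\alpha}\le1$, fix $I$ of side $r$, and apply Lemma \ref{cut}. By \eqref{pl}, $\|\Lambda^\alpha f_1\|_{L^2}^2\lesssim r^{n-2\alpha}$. Away from the diagonal the kernel of $\Lambda^\alpha$ is a multiple of $|x-y|^{-n-\alpha}$, so $|\Lambda^\alpha f_2|\lesssim r^{-\alpha}$ on $I$. Thus $\int_I|\Lambda^\alpha f|^2\lesssim r^{n-2\alpha}$, and $\|\Lambda^\alpha f\|_{\Mo}\lesssim1$.

Conversely, let $\|g\|_{\Mo}\le1$. The means of $g$ over nested cubes of comparable side $\rho$ differ by $O(\rho^{-\alpha})$. So $g_{2^kI}$ tends to a limit that is independent of $I$ and lies within $O(\ell(I)^{-\alpha})$ of $g_I$. After subtracting this limit we have $\int_I|g|^2\lesssim\ell(I)^{n-2\alpha}$ for all $I$. Summation over dyadic shells gives, for $\ell(I)=r$ and $x\in I$,
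\begin{equation}\label{tail}
\int_{\rn\setminus2I}\frac{|g(y)|\,dy}{|x-y|^{n+1-\alpha}}\lesssim\sum_{k\ge1}(2^kr)^{-1}\lesssim r^{-1}.
\end{equation}
Consequently the Riesz potential, normalized as usual by
\[
f(x)=\Lambda^{-\alpha}g(x)=c_{n,\alpha}\int_{\rn}\big(|x-y|^{\alpha-n}-1_{\{|y|>1\}}|y|^{\alpha-n}\big)g(y)\,dy,
\]
converges almost everywhere. Write $f=f_1+f_2$ according to $g=g1_{2I}+g1_{\rn\setminus2I}$. Then $E(f_1)\approx\int_{2I}|g|^2\lesssim r^{n-2\alpha}$ by \eqref{pl}, and $|\nabla f_2|\lesssim1/r$ on $I$ by \eqref{tail}. So \eqref{lip} gives $\|f\|_{Q_\alpha}\lesssim1$.

Testing against Schwartz functions with vanishing moments shows that $\Lambda^\alpha$ and $\Lambda^{-\alpha}$ are mutually inverse modulo polynomials. The only polynomials in $Q_\alpha$ or $\Mo$ are constants, so the proof is complete.
\end{proof}

\begin{proof}[\bf Proof of Theorem 1.1 (ii)]
A function of finite energy is tempered by \eqref{po}, and a polynomial of finite energy is constant. So \eqref{pl} gives $\dot L^2_\alpha=\Lambda^{-\alpha}L^2$. Let $q=2n/(n-2\alpha)$ and $q'=2n/(n+2\alpha)$. Lieb's theorem (\cite{Lie}, \cite[Theorem 4.3]{LieL}) states that
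\[
\sup_{\|h\|_{L^{q'}}=1}\iint\frac{h(x)\overline{h(y)}}{|x-y|^{n-2\alpha}}\,dx\,dy=\frac{\pi^{\frac n2-\alpha}\,\Gamma(\alpha)}{\Gamma(\frac n2+\alpha)}\left(\frac{\Gamma(n)}{\Gamma(\frac n2)}\right)^{2\alpha/n}.
\]
The kernel of $\Lambda^{-2\alpha}$ is $4^{-\alpha}\pi^{-n/2}\Gamma(\frac n2-\alpha)\Gamma(\alpha)^{-1}|x-y|^{2\alpha-n}$. Hence, by duality,
\[
\|\Lambda^{-\alpha}\|^2_{L^2\to L^q}=\|\Lambda^{-\alpha}\|^2_{L^{q'}\to L^2}=\frac{\Gamma(\frac n2-\alpha)}{(4\pi)^\alpha\,\Gamma(\frac n2+\alpha)}\left(\frac{\Gamma(n)}{\Gamma(\frac n2)}\right)^{2\alpha/n}.
\]
By \eqref{pl}, the squared norm of the imbedding is this number times $(2\pi)^{2\alpha}/\kappa$.
\end{proof}

For part (iii), and for Section 3, we use the Poisson kernel as a weight. Put
\[
P_r(y)=\frac{c_nr}{(r^2+|y|^2)^{(n+1)/2}},\qquad\int_{\rn}P_r=1,\qquad\|h\|_{x,r}^2=\int_{\rn}|h(y)|^2P_r(x-y)\,dy .
\]

\begin{lemma}\label{weight}
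For every $r>0$,
\[
C_r(g)^2\approx\sup_{x\in\rn}r^{2\alpha}\int_0^{r^2}\|g(t)\|_{x,r}^2\,\frac{dt}{t^\alpha}.
\]
\end{lemma}

\begin{proof}
Let $b_r=r^{-n}1_{\{|y|<r\}}$ and $H(y)=r^{2\alpha}\int_0^{r^2}|g(t,y)|^2t^{-\alpha}dt$. The two sides are $\sup b_r*H$ and $\sup P_r*H$. Since $P_r(y)\approx P_r(z)$ for $|y-z|<r$, we have $b_r\lesssim P_r\lesssim P_r*b_r$, and the claim follows.
\end{proof}

\begin{lemma}\label{heat}
If $a$ is a tempered distribution and $u(t)=e^{t\Delta}a$, then $r\|u(r^2)\|_{L^\infty}\lesssim C_r(u)$ for all $r>0$.
\end{lemma}

\begin{proof}
For $0<s<r^2/2$ we have $u(r^2)=G_{r^2-s}*u(s)$ and $G_{r^2-s}\lesssim P_r$. Hence $|u(r^2,x)|^2\lesssim\|u(s)\|_{x,r}^2$ by the Cauchy--Schwarz inequality. Integrate against $s^{-\alpha}ds$ over $(0,r^2/2)$ and apply Lemma \ref{weight}.
\end{proof}

\begin{proof}[\bf Proof of Theorem 1.1 (iii)]
Let $\|f\|_{Q_\alpha}\le1$. Enclose a given ball of radius $r$ in a cube $I$ of side $2r$ and apply Lemma \ref{cut}. Plancherel's formula and \eqref{pl} give
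\[
\int_0^\infty\|\nabla G_t*f_1\|_{L^2}^2\frac{dt}{t^\alpha}\approx\int_{\rn}|\xi|^{2\alpha}|\hat f_1|^2d\xi\lesssim r^{n-2\alpha}.
\]
Since $|\nabla G_t(z)|\lesssim|z|^{-n-1}$, we have $|\nabla G_t*f_2|\lesssim1/r$ on $I$. Therefore $C_r(e^{t\Delta}\nabla f)\lesssim1$, and $\nabla\cdot(Q_\alpha)^n\subset Q^{-1}_{\alpha;\infty}$.

Conversely, let $\|a\|_{Q^{-1}_{\alpha;\infty}}\le1$ and $u(t)=e^{t\Delta}a$. Lemma \ref{heat} gives $|u(t)|\lesssim t^{-1/2}$. For $0<\varepsilon<1$ set
\[
F_\varepsilon=-2\int_\varepsilon^{1/\varepsilon}\nabla G_t*u(t)\,dt,\qquad\text{so that}\qquad\nabla\cdot F_\varepsilon=u(2\varepsilon)-u(2/\varepsilon)\to a\quad(\varepsilon\to0).
\]
Fix $I$ of side $r$. Write $u=u_1+u_2$ with $u_1=u1_{(0,r^2)\times2I}$, and correspondingly $F_\varepsilon=F^1+F^2$. By the Cauchy--Schwarz inequality in $t$,
\[
|\xi|^{2\alpha}|\widehat{F^1}(\xi)|^2\lesssim\int_0^\infty|\xi|^{2+2\alpha}e^{-8\pi^2t|\xi|^2}t^\alpha dt\ \int_0^{r^2}|\hat u_1(t,\xi)|^2\frac{dt}{t^\alpha}.
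\]
The first factor does not depend on $\xi$, so \eqref{pl} yields $E(F^1)\lesssim r^{n-2\alpha}$. For $F^2$ we use $\int_{|z|\ge r/2}|\nabla^2G_t|\lesssim r^{-2}$ when $t<r^2$, and $\int|\nabla^2G_t|\lesssim t^{-1}$ when $t\ge r^2$. On $I$ this gives
\[
|\nabla F^2|\lesssim\int_0^{r^2}r^{-2}t^{-1/2}dt+\int_{r^2}^\infty t^{-3/2}dt\lesssim r^{-1}.
\]
By \eqref{lip}, $\|F_\varepsilon\|_{Q_\alpha}\lesssim1$ uniformly in $\varepsilon$.

After we subtract their means over the unit cube, the $F_\varepsilon$ are bounded in $L^2_{\rm loc}$ by \eqref{po}. Let $F$ be a weak limit along a sequence $\varepsilon\to0$. Then $\nabla\cdot F=a$. Each $E(\cdot\,;I)$ is convex and, by Fatou's lemma, lower semicontinuous on $L^2(I)$. It is therefore weakly lower semicontinuous, and $\|F\|_{Q_\alpha}\lesssim1$.
\end{proof}

\section{Proof of Theorem 1.2}

The first lemma contains all the spatial information that we need.

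\begin{lemma}\label{ker}
{\rm(i)} The kernel $K_t$ of $e^{t\Delta}\mathbb P\nabla\cdot$ satisfies $|K_t|\lesssim t^{-1/2}P_{\sqrt t}$.

\noindent{\rm(ii)} If $0<\tau\le r$, then $\big\|P_\tau*|h|\big\|_{x,r}\le\sqrt2\,\|h\|_{x,r}$.
\end{lemma}

\begin{proof}
(i) This is the classical Oseen bound. The entries of $K_t$ are $\delta_{jk}\partial_lG_t+\int_t^\infty\partial_j\partial_k\partial_lG_s\,ds$. Since $|\nabla^mG_s(y)|\lesssim(\sqrt s+|y|)^{-n-m}$ for $m=1,3$, we get $|K_t(y)|\lesssim(\sqrt t+|y|)^{-n-1}\approx t^{-1/2}P_{\sqrt t}(y)$.

(ii) We have $(P_\tau*|h|)^2\le P_\tau*|h|^2$ and $P_r*P_\tau=P_{r+\tau}\le2P_r$.
\end{proof}

\begin{lemma}\label{bil}
Uniformly in $T\in(0,\infty]$,
\[
\|B(u,v)\|_{X_{\alpha;T}}\lesssim N(u)\,\|v\|_{X_{\alpha;T}} .
\]
\end{lemma}

\begin{proof}
Normalize $N(u)=\|v\|_{X_{\alpha;T}}=1$. By Lemma \ref{ker}\,(i),
\begin{equation}\label{dom}
|B(u,v)(t)|\lesssim w(t):=\int_0^tP_{\sqrt{t-s}}*|v(s)|\,\frac{ds}{\sqrt{s(t-s)}} .
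\end{equation}
Fix $x\in\rn$ and $r<\sqrt T$, and put $m(s)=\|v(s)\|_{x,r}$. Let $|\!|\!|\cdot|\!|\!|$ denote the norm of $L^2\big((0,r^2),t^{-\alpha}dt\big)$. Lemma \ref{weight} gives $|\!|\!|m|\!|\!|\lesssim r^{-\alpha}$.

\emph{Step 1. $L^\infty$-bound.} Take $t=r^2$. For $s<t/2$ we have $P_{\sqrt{t-s}}\lesssim P_r$, so the convolution in \eqref{dom}, evaluated at $x$, is $\lesssim m(s)$. For $s\ge t/2$ it is at most $s^{-1/2}$. Thus
\[
w(r^2,x)\lesssim\frac1r\int_0^{r^2}m(s)\frac{ds}{\sqrt s}+\int_{r^2/2}^{r^2}\frac{ds}{s\sqrt{r^2-s}}
\lesssim\frac{|\!|\!|m|\!|\!|}{r}\left(\int_0^{r^2}s^{\alpha-1}ds\right)^{1/2}+\frac1r\lesssim\frac1r .
\]
So $N(w)\lesssim1$. In particular, the integral defining $B(u,v)$ converges absolutely.

\emph{Step 2. $L^2$-bound.} For $t<r^2$, Minkowski's inequality, Lemma \ref{ker}\,(ii) and the substitution $s=\theta t$ give
\[
\|w(t)\|_{x,r}\le\sqrt2\int_0^1m(\theta t)\,\frac{d\theta}{\sqrt{\theta(1-\theta)}} .
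\]
A change of variable shows that $|\!|\!|m(\theta\,\cdot)|\!|\!|\le\theta^{(\alpha-1)/2}|\!|\!|m|\!|\!|$ for $0<\theta<1$. By Minkowski's inequality once more,
\[
\left(\int_0^{r^2}\|w(t)\|_{x,r}^2\frac{dt}{t^\alpha}\right)^{1/2}\le\sqrt2\,|\!|\!|m|\!|\!|\int_0^1\theta^{\frac\alpha2-1}(1-\theta)^{-\frac12}d\theta\lesssim r^{-\alpha},
\]
because $\alpha>0$. Lemma \ref{weight} now gives $C_r(w)\lesssim1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem 1.2 (i)--(ii)]
By Lemma \ref{bil} there is $C_0=C_0(n,\alpha)$ with $\|B(u,v)\|\le C_0\|u\|\|v\|$ in $X_{\alpha;T}$. Put $\delta=1/(4C_0)$. If $\|e^{t\Delta}a\|_{X_{\alpha;T}}\le\delta/2$, then $u\mapsto e^{t\Delta}a-B(u,u)$ maps the closed ball of radius $\delta$ into itself with Lipschitz constant $1/2$. It therefore has exactly one fixed point in that ball. The fixed point is divergence-free because $a$ and $B(u,u)$ are. Solutions for two such data obey $\|u-\tilde u\|\le2\|e^{t\Delta}(a-\tilde a)\|$.

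It remains to bound the free evolution. By Lemma \ref{heat}, uniformly in $T$,
\[
\|e^{t\Delta}a\|_{X_{\alpha;T}}\lesssim\|a\|_{Q^{-1}_{\alpha;\sqrt T}} .
\]
This proves (i), the assertion about $\overline{VQ^{-1}_\alpha}$, and (ii) for $T\ge1$.

For $T<1$ we must also bound $C_r(e^{t\Delta}a)$ by $c(T)\|a\|_{Q^{-1}_{\alpha;T}}$ when $T\le r<\sqrt T$. For the times $t<T^2/4$, cover a ball of radius $r$ by balls of radius $T/2$; the number needed is bounded in terms of $T$ and $n$. For the times $t\ge T^2/4$, Lemma \ref{heat} and the contractivity of the heat semigroup on $L^\infty$ give $|e^{t\Delta}a|\lesssim T^{-1}\|a\|_{Q^{-1}_{\alpha;T}}$. This completes the proof.
\end{proof}

\begin{remark}
The argument covers the whole range $0<\alpha<1$ of \cite{X1}, but it does not reprove the Koch--Tataru theorem. The function $v(t,x)=1_{\{t<1/2\}}\,t^{-1/2}/\log(1/t)$ has finite norm when $\alpha=0$, yet the majorant $w$ in \eqref{dom} is infinite.
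\end{remark}

\end{document}
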